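\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Sp}{{\mathrm{Sp}}}
\newcommand{\Hom}{{\mathrm{Hom}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{A short proof of multiplicity one for small representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kobayashi and Savin that an automorphic representation with small local components has multiplicity one. Local uniqueness is deduced, at all places at once, from the fact that multiplication of functions is commutative. The required Hasse principle is deduced from the Hasse--Minkowski theorem by Gaussian elimination.
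\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field and $\bbA$ its ring of adeles. Let $G$ be one of the simply connected, absolutely simple $k$-groups studied by Kobayashi and Savin \cite{KS}; they are recalled in Section \ref{S:jordan}. Such a group has a maximal parabolic subgroup $P=MN$ with $N$ abelian, and the opposite radical $\bar N$ is a Jordan algebra $J$, of degree $r$ say. The rank of elements gives an $M$-stable partition
\[
J=\Omega_0\sqcup\Omega_1\sqcup\cdots\sqcup\Omega_r .
\]
The basic example is $G=\Sp_{2r}$, where $M=\GL_r$ acts on symmetric matrices and the rank is the usual one.

Over a completion $F$ of $k$, the unitary characters $\psi_x$ of $N(F)$ are indexed by $x\in J(F)$. Let $\omega\subseteq\Omega_j(F)$ be an $M(F)$-orbit, with $j<r$. A unitary representation $\pi$ of $G(F)$ is called \emph{small}, with orbit $\omega$, if it can be realized on $L^2(\omega)$ so that $P(F)$ acts by
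\begin{equation}\label{E:model}
\pi(m)f(y)=\nu(m)f(m^{-1}y),\qquad \pi(n)f(y)=\psi_y(n)f(y).
\end{equation}
Here $m\in M(F)$, $n\in N(F)$, and $\nu$ is a smooth character which makes the action unitary for a quasi-invariant measure on $\omega$. We apply the same name to the representation on the smooth vectors. For constructions see \cite{Ho}, \cite{To}, \cite{HKM} and \cite{MS}.

The multiplicity one theorem of \cite{KS} rests on two facts. The first is local: for $x\in\omega$, every continuous $(N,\psi_x)$-equivariant functional $\ell$ on the smooth vectors is a multiple of evaluation at $x$. Over $\bbR$, the proof in \cite{KS} uses a Sobolev lemma for unitary representations and the structure of distributions supported at a point, and it assumes that the Lie algebra of $G$ acts by anti-symmetric differential operators. The second fact is a Hasse principle for the $M$-orbits in $\Omega_j$. Outside the case of hermitian forms, it is obtained in \cite{KS} by determining stabilizers and applying the Hasse principle for the Galois cohomology of simply connected groups.

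Our proofs of these two facts go as follows. Integration over $N$ lets a test function $\varphi$ on $J(F)$ act on smooth vectors. It acts by multiplication, and $\ell(\varphi f)=\varphi(x)\ell(f)$. But a smooth vector, cut off near $x$, is itself the restriction of a test function. Thus, if $\eta$ is a cut-off function with $\eta(x)=1$, we can apply $\ell$ to the identity
\[
(\eta f_0)\,f=(\eta f)\,f_0
\]
and obtain $f_0(x)\ell(f)=f(x)\ell(f_0)$. This is local uniqueness. The argument is the same for real, complex and $p$-adic fields, and it makes no assumption on the Lie algebra action. For the Hasse principle, the symplectic and unitary cases are classical. In all other cases we move one element close to the other at the archimedean places and diagonalize both. The diagonal entries then have the same signs, and they can be matched one at a time because an indefinite quadratic form in at least five variables is isotropic. No stabilizer and no cohomology set is needed.

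The global part of the argument is not new, and we include a condensed version to make the proof complete. The comparison of local and global ranks by means of test functions is due to Howe \cite{Ho}; see also Li \cite{Li} and \cite[\S 9]{KS}. Bardestani and Salmasian \cite{BS} have extended the method to a rank defined by non-abelian unipotent groups. The passage from local uniqueness to multiplicity one follows \cite[\S 10]{KS}, which is modeled on the case of $\GL_n$ \cite{PS}. The idea of treating a representation of $N$ as a module over functions on the dual group is also an old one; see Bernstein--Zelevinsky \cite{BZ} for $p$-adic groups and du Cloux \cite{dC} for real groups.

We prove the following statement, which is Theorem 1.1 of \cite{KS}. The $N$-rank is defined in Section \ref{S:rank}.

\begin{thm}\label{T:main}
Let $\pi=\hat\otimes_v\pi_v$ be an automorphic representation of $G(\bbA)$ all of whose local components are small. Then all $\pi_v$ have the same $N$-rank, and $\pi$ occurs exactly once in the space of automorphic forms.
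\end{thm}

The two more general theorems from which it is derived in \cite{KS} are recovered as well (Theorems \ref{T:rank} and \ref{T:unique}). Section \ref{S:jordan} describes the groups, and Section \ref{S:hasse} proves the Hasse principle. The action of test functions is set up in Section \ref{S:prelim} and applied to small representations in Section \ref{S:small}. Sections \ref{S:rank} and \ref{S:global} contain the global argument.

\section{Jordan algebras}\label{S:jordan}

\subsection{The groups}
As in \cite[\S 3.1]{KS}, the pair $(G,P)$ is attached by the Kantor--Koecher--Tits construction \cite{Ja} to one of the following Jordan algebras over $k$:
\begin{itemize}
\item the algebra $H_r(D)$ of hermitian $r\times r$ matrices over a composition algebra $D$, where $r=3$ if $\dim D=8$;
\item the algebra $J_2(V)=ke_1\oplus ke_2\oplus V$ of degree $r=2$ attached to a non-degenerate quadratic space $(V,Q)$.
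\end{itemize}
We use one notation for both families. In the first, let $V=D$, let $Q$ be the norm, and let $u\mapsto\bar u$ be the conjugation. In the second, put $\bar u=u$. Then an element of $J$ is an $r\times r$ matrix $x$ with $x_{ii}\in k$ and $x_{li}=\bar x_{il}\in V$ for $i\neq l$. Let $e_1,\dots,e_r$ be the diagonal matrix units, let $d=\dim V$, and put $B(u,u')=Q(u+u')-Q(u)-Q(u')$.

We need only the following standard description of the action of the connected group $M$ on $J$.

\smallskip
\noindent\underline{Rank.} Each $\Omega_j$ is a single $M$-orbit over $\bar k$, and $\Omega_0\cup\dots\cup\Omega_j$ is Zariski closed. The rank of a diagonal matrix is the number of its non-zero entries.

\smallskip
\noindent\underline{Elementary operations.} For $i\neq l$ and $u\in V$, a root subgroup of $M$ contains an element $\tau_{il}(u)$ which adds $u$ times row $l$ to row $i$ and performs the conjugate operation on columns. It changes only the $i$-th row and column, by
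\begin{equation}\label{E:tau}
\begin{aligned}
x_{ii}&\mapsto x_{ii}+B(u,x_{il})+Q(u)x_{ll},\\
x_{il}&\mapsto x_{il}+x_{ll}u,\\
x_{is}&\mapsto x_{is}+ux_{ls}\qquad(s\neq i,l).
\end{aligned}
\end{equation}

\smallskip
\noindent\underline{The case $d\leq 2$.} Here $G$ is $\Sp_{2r}$ or a quasi-split group of type $A_{2r-1}$. We may take $J=H_r(D)$, with $D$ equal to $k$ or to a quadratic \'etale algebra. (For $J_2(V)$, rescale $e_2$ so that $Q$ represents $1$.) The group $M$ consists of the $g\in\GL_r(D)$ with $\det g\in k^\times$, acting by $x\mapsto gx\bar g^{\,t}$.

\subsection{Gaussian elimination}
Write $x\sim y$ if $x,y\in J(k)$ lie in the same $M(k)$-orbit. If $x_{ll}\neq0$, then the operations $\tau_{il}(-x_{il}/x_{ll})$, $i\neq l$, make the off-diagonal entries of row and column $l$ zero. We call this \emph{clearing} row $l$, with \emph{pivot} $x_{ll}$.

\begin{lemma}\label{L:diagonal}
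If $x\in\Omega_j(k)$, then $x\sim a_1e_1+\dots+a_je_j$ for some $a_i\in k^\times$.
\end{lemma}

\begin{proof}
Let $x\neq0$. If the diagonal of $x$ vanishes, choose $x_{il}\neq0$. Then $\tau_{il}(u)x$ has the diagonal entry $B(u,x_{il})$, which is non-zero for some $u$. So we may assume that some $x_{ll}$ is non-zero. If $l\neq1$, the $(1,1)$-entry of $\tau_{1l}(u)x$ is a non-zero polynomial in $u$, so we may assume $x_{11}\neq0$. Clear row $1$ and repeat with the remaining block until that block is zero. The number of steps is the rank.
\end{proof}

\section{Hasse principle}\label{S:hasse}

Put $k_\infty=k\otimes_{\mathbb Q}\bbR$. We quote two classical results.

\smallskip
\noindent\underline{Approximation} \cite[\S 7.3]{PR}. If $H$ is a connected linear algebraic group over $k$, then $H(k)$ is dense in $H(k_\infty)$. If $H$ is semisimple and simply connected, then $H(k)$ is dense in $H(k_v)$ for every place $v$.

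\smallskip
\noindent\underline{Hasse--Minkowski} \cite[Chapters 6 and 10]{Sch}. Two quadratic forms over $k$, or two hermitian forms over a quadratic extension of $k$, are isometric if they are so at every place of $k$. A non-degenerate quadratic form in at least five variables is isotropic if it is indefinite at every real place.

\begin{thm}\label{T:hasse}
Let $j<r$ and $x,y\in\Omega_j(k)$. If $y\in M(k_v)x$ for every place $v$, then $x\sim y$.
\end{thm}

\begin{proof}
By Lemma \ref{L:diagonal} we may assume $x=a_1e_1+\dots+a_je_j$. Since $j<r$, the last row of $x$ is zero.

Suppose $d\leq2$. Then $y=gx\bar g^{\,t}$ for some $g\in\GL_r(D)$. This is Hasse--Minkowski if $D$ is a field. If $D=k\times k$, it says that square matrices of equal rank are equivalent. The matrix $\mathrm{diag}(1,\dots,1,\det g^{-1})$ fixes $x$, so we can arrange $\det g=1$. Hence $x\sim y$.

Suppose $d\geq3$. For $z\in J$, clear the rows $1,\dots,j$ in turn, and let $b_1(z),\dots,b_j(z)$ be the pivots. By \eqref{E:tau} they are rational functions of $z$, defined over $k$ and regular at $x$, and $b_i(x)=a_i$. Since $M(k)$ is dense in $M(k_\infty)$, there is $z\sim y$ so close to $x$ in $J(k_\infty)$ that the $b_i=b_i(z)$ are defined and non-zero, and each $b_i/a_i$ is positive at every real place. The block which remains after the $j$ steps is zero, since otherwise the elimination could be continued and $z$ would have rank greater than $j$. Thus
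\[
y\sim b_1e_1+\dots+b_je_j .
\]

It remains to replace $a_i$ by $b_i$, one index at a time. The form $a_iQ\perp(-b_iQ)$ has at least six variables and is indefinite at every real place, so it is isotropic. Hence there are $u,u'\in V$ with
\[
a_iQ(u)=b_iQ(u')\neq0 .
\]
(If $Q$ is anisotropic, any non-zero isotropic vector $(u,u')$ will do. If not, $Q$ represents every element of $k$.) Let $w$ be diagonal with $w_{ii}=w_{rr}=0$. By \eqref{E:tau},
\[
\tau_{ir}\bigl(-\bar u/Q(u)\bigr)\,\tau_{ri}(u)\,(w+a_ie_i)=w+a_iQ(u)e_r .
\]
Using this identity also for $b_i$ and $u'$, we obtain
\[
w+a_ie_i\ \sim\ w+a_iQ(u)e_r\ =\ w+b_iQ(u')e_r\ \sim\ w+b_ie_i . \qedhere
\]
\end{proof}

\section{Some preliminaries}\label{S:prelim}

Fix a non-trivial character $\psi$ of $k\backslash\bbA$. The Killing form gives an $M$-invariant pairing between $N$ and $J$, and we put $\psi_x(n)=\psi(\langle n,x\rangle)$. This identifies $J(k)$ with the dual of $N(k)\backslash N(\bbA)$, and $J(k_v)$ with the dual of $N(k_v)$.

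In this section and the next, $F=k_v$ is any completion, and $G$, $M$, $N$, $J$, $\Omega_j$ stand for their sets of $F$-points. If $F$ is $p$-adic, smooth functions are the locally constant ones, and $\pi^*$ is the full dual of a smooth representation $\pi$. If $F$ is archimedean, smooth representations are Fr\'echet representations of moderate growth, and $\pi^*$ is the continuous dual. For $x\in J$ put
\[
(\pi^*)^{N,\psi_x}=\{\ell\in\pi^*\mid \ell(\pi(n)f)=\psi_x(n)\ell(f)\text{ for all }n\in N,\ f\in\pi\}.
\]

Let $\varphi\in C_c^\infty(J)$. By Fourier inversion, $\varphi(y)=\int_N\alpha(n)\psi_y(n)\,dn$ for a unique Schwartz function $\alpha$ on $N$. For $f\in\pi$ define
\[
\varphi\cdot f=\int_N\alpha(n)\pi(n)f\,dn\in\pi .
\]
The integral is a finite sum in the $p$-adic case. In the archimedean case it converges absolutely for each continuous semi-norm, by moderate growth. Elements of $\pi^*$ therefore pass under the integral sign, and
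\begin{equation}\label{E:key}
\ell(\varphi\cdot f)=\varphi(x)\,\ell(f)\qquad\text{for all }\ell\in(\pi^*)^{N,\psi_x}.
\end{equation}

\section{Small representations}\label{S:small}

Let $\pi$ be the space of smooth vectors of a small representation with orbit $\omega\subseteq\Omega_j$. In characteristic $0$ the orbit maps $M\to\Omega_j$ are submersions. So every $M$-orbit in $\Omega_j$ is open, and hence also closed, in $\Omega_j$. This has two consequences. First, the closure $\bar\omega$ of $\omega$ in $J$ satisfies
\begin{equation}\label{E:boundary}
\bar\omega\setminus\omega\subseteq\Omega_0\cup\dots\cup\Omega_{j-1}.
\end{equation}
Second, $\omega$ is a locally closed submanifold of $J$, so every function in $C_c^\infty(\omega)$ is the restriction of a function in $C_c^\infty(J)$.

The representation of $M$ on $L^2(\omega)$ is induced from a character of a stabilizer. Its smooth vectors are therefore smooth functions on $\omega$, and evaluation at a point is continuous on them. For Lie groups this is a theorem of Poulsen \cite[\S 5]{Po}. For $p$-adic groups it holds because a smooth vector equals its average over a small compact open subgroup of $M$, whose orbits in $\omega$ are open. Hence, for $x\in\omega$, the functional $\delta_x(f)=f(x)$ lies in $(\pi^*)^{N,\psi_x}$. It is non-zero, since $\pi\neq0$ and $M$ is transitive on $\omega$.

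Finally, test functions act on $\pi$ by multiplication:
\begin{equation}\label{E:mult}
(\varphi\cdot f)(y)=\int_N\alpha(n)\psi_y(n)f(y)\,dn=\varphi(y)f(y)\qquad(y\in\omega).
\end{equation}
Indeed, this is \eqref{E:key} for $\ell=\delta_y$.

\begin{prop}\label{P:local}
Let $x\in J$.
\begin{itemize}
\item If $x\notin\bar\omega$, then $(\pi^*)^{N,\psi_x}=0$.
\item If $x\in\omega$, then $(\pi^*)^{N,\psi_x}=\bbC\,\delta_x$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\ell\in(\pi^*)^{N,\psi_x}$ and $f\in\pi$. If $x\notin\bar\omega$, choose $\varphi\in C_c^\infty(J)$ which is $1$ at $x$ and $0$ on $\omega$. Then $\varphi\cdot f=0$ by \eqref{E:mult}, so $\ell(f)=0$ by \eqref{E:key}.

If $x\in\omega$, fix $f_0\in\pi$ and $\eta\in C_c^\infty(\omega)$ with $f_0(x)=\eta(x)=1$. Extend $\eta f_0$ and $\eta f$ to functions $\varphi_0$ and $\varphi$ in $C_c^\infty(J)$. By \eqref{E:mult},
\[
\varphi_0\cdot f=\eta f_0f=\varphi\cdot f_0 .
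\]
Applying $\ell$ and using \eqref{E:key} on both sides gives $\ell(f)=f(x)\,\ell(f_0)$.
\end{proof}

\section{$N$-rank}\label{S:rank}

\subsection{Local rank}
For a smooth representation $\pi_v$ of $G(k_v)$ put
\[
S(\pi_v)=\{x\in J(k_v)\mid(\pi_v^*)^{N(k_v),\psi_x}\neq0\}.
\]

\begin{definition}
The \emph{$N$-rank} of $\pi_v$ is the largest rank $j$ of an element of $S(\pi_v)$. We call $\pi_v$ \emph{pure} relative to an $M(k_v)$-orbit $\omega_v\subseteq\Omega_j(k_v)$ if all elements of rank $j$ in $S(\pi_v)$ lie in $\omega_v$.
\end{definition}

By Proposition \ref{P:local} and \eqref{E:boundary}, a small representation with orbit $\omega_v\subseteq\Omega_j(k_v)$ has $N$-rank $j$ and is pure relative to $\omega_v$.

\subsection{Automorphic representations}
Let $\mathcal A$ be the space of smooth automorphic forms of uniform moderate growth on $G(k)\backslash G(\bbA)$, with $G(\bbA)$ acting by right translations. Let $\pi=\hat\otimes_v\pi_v$ be a smooth irreducible representation of $G(\bbA)$. The tensor product is completed at the archimedean places and restricted at the finite ones. As in \cite[\S 9.2]{KS}, a map $T\in\Hom_{G(\bbA)}(\pi,\mathcal A)$ is required to be continuous on the Fr\'echet space of vectors of any given finite level. Of the topology on $\mathcal A$ we use only that convergence implies uniform convergence on compact sets. The multiplicity of $\pi$ is
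\[
m(\pi)=\dim\Hom_{G(\bbA)}(\pi,\mathcal A),
\]
and $\pi$ is automorphic if $m(\pi)\geq1$. A non-zero $T$ is injective, because $\pi$ is irreducible. A continuous functional on $\pi$ is determined by its values on pure tensors. To single out a place $v$, we write a pure tensor as $f_v\otimes f^v$.

\subsection{Global rank}
For $T\in\Hom_{G(\bbA)}(\pi,\mathcal A)$ and $x\in J(k)$, the Fourier coefficient
\[
\ell_{x,T}(f)=\int_{N(k)\backslash N(\bbA)}(Tf)(n)\,\overline{\psi_x(n)}\,dn
\]
is a continuous $(N(\bbA),\psi_x)$-equivariant functional on $\pi$. Put
\[
S(T)=\{x\in J(k)\mid\ell_{x,T}\neq0\}.
\]
This set is $M(k)$-stable, since $\ell_{mx,T}(\pi(m)f)=\ell_{x,T}(f)$ for $m\in M(k)$. A continuous function on the compact group $N(k)\backslash N(\bbA)$ is determined by its Fourier coefficients, so
\begin{equation}\label{E:fourier}
\ell_{x,T}(f)=0\ \text{ for all }x\in J(k)\quad\Longrightarrow\quad(Tf)(1)=0 .
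\end{equation}
In particular $S(T)$ is non-empty if $T\neq0$. The largest rank of an element of $S(T)$ is the \emph{global $N$-rank} of $T(\pi)$.

\begin{thm}\label{T:rank}
Let $T\neq0$ and let $v$ be any place. Then
\[
S(T)\subseteq S(\pi_v)\subseteq\overline{S(T)},
\]
the closure being taken in $J(k_v)$. Consequently the $N$-rank of $\pi_v$ equals the global $N$-rank of $T(\pi)$.
\end{thm}

\begin{proof}
For each $f^v$, the functional $f_v\mapsto\ell_{x,T}(f_v\otimes f^v)$ belongs to $(\pi_v^*)^{N(k_v),\psi_x}$. If $x\in S(T)$, one of these functionals is non-zero. This gives the first inclusion.

Let $y\in J(k_v)$ lie outside $\overline{S(T)}$. Choose $\varphi\in C_c^\infty(J(k_v))$ which is $1$ at $y$ and $0$ on $S(T)$. For any $f_v$ and $f^v$, and any $x\in J(k)$, equation \eqref{E:key} gives
\[
\ell_{x,T}\bigl((\varphi\cdot f_v)\otimes f^v\bigr)=\varphi(x)\,\ell_{x,T}(f_v\otimes f^v)=0 .
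\]
By \eqref{E:fourier}, the automorphic form $\Phi=T((\varphi\cdot f_v)\otimes f^v)$ vanishes at $1$. Replacing $f^v$ by its translates, we see that $\Phi$ vanishes on the subgroup $G^v$ of elements of $G(\bbA)$ with trivial component at $v$. Since $G(k)$ is dense in $G(k_v)$, the set $G(k)G^v$ is dense in $G(\bbA)$. Hence $\Phi=0$. As $T$ is injective, $\varphi\cdot f_v=0$ for all $f_v$. Now \eqref{E:key} shows that $y\notin S(\pi_v)$, which proves the second inclusion.

The last assertion follows because the elements of rank at most $j$ form a closed subset of $J(k_v)$.
\end{proof}

\section{Global uniqueness}\label{S:global}

\begin{thm}\label{T:unique}
Let $\pi=\hat\otimes_v\pi_v$ be a smooth irreducible representation of $G(\bbA)$, and let $j<r$. Suppose that each $\pi_v$ has $N$-rank $j$, is pure relative to an orbit $\omega_v$, and satisfies $\dim(\pi_v^*)^{N(k_v),\psi_x}\leq1$ for $x\in\omega_v$. Then $m(\pi)\leq1$.
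\end{thm}

\begin{proof}
We may assume $m(\pi)\neq0$. Let $\omega$ be the set of $x\in J(k)$ which lie in $\omega_v$ for all $v$. Take any $T\neq0$. By Theorem \ref{T:rank}, $S(T)$ contains an element of rank $j$, and this element lies in every $S(\pi_v)$. By purity it lies in $\omega$. By Theorem \ref{T:hasse}, $\omega$ is a single $M(k)$-orbit, so $\omega\subseteq S(T)$. Thus, for a fixed $x\in\omega$, the linear map $T\mapsto\ell_{x,T}$ is injective.

It remains to see that its image is a line. Choose a functional in the image and a pure tensor $f^0=\otimes f_v^0$ on which it does not vanish. Varying only the factor at $v$ and normalizing, we obtain $\lambda_v\in(\pi_v^*)^{N(k_v),\psi_x}$ with $\lambda_v(f_v^0)=1$. By hypothesis $\lambda_v$ spans this space. So every $\ell$ in the image satisfies
\[
\ell(f_v\otimes f^v)=\lambda_v(f_v)\,\ell(f_v^0\otimes f^v).
\]
A pure tensor $f=\otimes f_v$ differs from $f^0$ at finitely many places. Changing these factors one at a time gives $\ell(f)=\ell(f^0)\prod_v\lambda_v(f_v)$. Hence $\ell$ is determined by the number $\ell(f^0)$.
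\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Since $\pi$ is automorphic, Theorem \ref{T:rank} shows that all $\pi_v$ have the same $N$-rank $j$. Since each $\pi_v$ is small, Proposition \ref{P:local} and \eqref{E:boundary} show that $j<r$ and that the hypotheses of Theorem \ref{T:unique} hold. Hence $m(\pi)=1$.
\end{proof}

\end{document}
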